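\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{{\rm i}}\newcommand{\eee}{{\rm e}}\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}\newcommand{\fN}{\mathfrak N}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Unitary Hermite polynomials with complex parameter]{Unitary Hermite polynomials with complex parameter and the Fisher zeroes of the Curie--Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
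For $\sigma^2>0$, the zeroes of the unitary Hermite polynomials $H_n(z;\sigma^2/n)$ are known to follow the free unitary normal distribution. We prove that they have a limit distribution for every complex $\sigma^2$, as conjectured by Kabluchko. For $\sigma^2\ne0$ the support is a connected finite union of analytic arcs. It is a single arc if, in addition, $\Re\sigma^2\le4$ and $\sigma^2\neq4$. The result comes from a formula for the free energy of the Curie--Weiss model in which both the temperature and the field are complex. In zero field we find all limit points of the Fisher zeroes. They form infinitely many arcs, and the first of these is the critical curve conjectured by Shamis and Zeitouni.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Unitary Hermite polynomials with a complex parameter}
The polynomials
\begin{equation}\label{eq:H}
H_n(z;\sigma^2)=\sum_{j=0}^n(-1)^{n-j}\binom nj\eee^{-\sigma^2j(n-j)/2}z^j
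\end{equation}
play the role of normal laws for the finite free multiplicative convolution~\cite{Mir}. For $\sigma^2>0$ their zeroes lie on the unit circle. Kabluchko~\cite{K1} proved that the empirical distribution of zeroes of $H_n(z;\sigma^2/n)$ then converges to the free unitary normal distribution, and found the logarithmic asymptotics off the circle. A combinatorial proof of the convergence is given in~\cite{AFU}. Li, Hu and Wang~\cite{LHW} recently obtained Plancherel--Rotach asymptotics on the circle. For $\sigma^2<0$ the zeroes are positive, and their limit distribution was found in~\cite{JKM}; see also~\cite{K2}.

These results use the fact that the zeroes lie on a known curve. For non-real $\sigma^2$ the analytic moments of the zeroes still converge~\cite{K2}, but analytic moments do not determine a measure on $\C$. It is conjectured in~\cite[Section~2.2]{K2} that a limit distribution with these moments exists for every $\sigma^2\in\C$.

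\subsection{Connection to the Curie--Weiss model}
The partition function of the Curie--Weiss model at inverse temperature $\beta$ and field $h$ is
\begin{equation}\label{eq:Z}
Z_n(\beta,h)=\sum_{j=0}^n\binom nj\eee^{\frac\beta{2n}(2j-n)^2+h(2j-n)}
=(-1)^n\eee^{n(\beta/2-h)}H_n\left(-\eee^{2h};\tfrac{4\beta}n\right).
\end{equation}
Thus complex $\sigma^2=4\beta$ means complex temperature. The zeroes of $\beta\mapsto Z_n(\beta,0)$ are called Fisher zeroes. They were studied in the physics literature~\cite{GPS,KBHK}, and Shamis and Zeitouni~\cite{SZ} found their limit distribution in a small neighborhood of $\beta=1$.

Shamis and Zeitouni also conjectured~\cite[Section~6]{SZ} that there is a curve $\{1+\epsilon_0(R)+\ii R:R\in\R\}$ with the following properties. The limit of $\frac1n\log|2^{-n}Z_n(\beta,0)|$ is zero between the line $\Re\beta=1$ and the curve, the curve included. It is positive immediately to the right of the curve. Finally, the curve is described by one branch of the saddle-point equation.

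\subsection{Summary of results}
\begin{itemize}
\item[(a)] We compute the free energy for complex $\beta$ and $h$; see Theorem~\ref{th:F}.
\item[(b)] We prove the conjecture from~\cite{K2} and describe the support and the density of the limit; see Theorems~\ref{th:zeroes} and~\ref{th:arc}.
\item[(c)] We determine the limit distribution of the Fisher zeroes in the whole plane and prove the above conjecture from~\cite{SZ}; see Theorem~\ref{th:fisher}.
\end{itemize}
We start from the Gaussian integral used in~\cite{SZ,K1}. Selecting a saddle point by the topology of level sets is a known idea. It was applied to zeroes of polynomial powers in~\cite{BHS,HJK}, where there are finitely many saddle points. In our case there are infinitely many. To obtain the explicit results we pass to a N\o rlund--Rice integral~\cite{FS}, which can be arranged to have at most two.

\subsection*{Notation}
We write $\beta=b+\ii R$ and $a=\Re h$. An \emph{analytic arc} is a simple curve that is real analytic except possibly at its ends. A \emph{graph} is a locally finite union of analytic arcs meeting only at their ends. A \emph{leaf} is a point at which exactly one arc ends. Zeroes are counted with multiplicities.

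\section{Main results}
\subsection{The free energy}
Choose $\alpha$ with $\alpha^2=\beta$ and put
$$E(s)=2\cosh(h+\alpha s)\,\eee^{-s^2/2},\qquad s\in\C.$$
Call a curve from $-\infty$ to $+\infty$ \emph{admissible} if it is piecewise smooth and agrees with $\R$ outside a bounded set. Define
\begin{equation}\label{eq:F}
F(\beta,h)=\inf_{\gamma\text{ admissible}}\ \max_{s\in\gamma}\ \log|E(s)|.
\end{equation}
This does not depend on the sign of $\alpha$. The saddle points of $\log|E|$ are the points $\alpha m$, where $m$ solves
\begin{equation}\label{eq:mf}
m=\tanh(h+\beta m).
\end{equation}
A solution is \emph{simple} if $\beta(1-m^2)\neq1$. Its \emph{height} is
$$G(m):=\log|E(\alpha m)|=\log2-\tfrac12\log|1-m^2|-\tfrac12\Re(\beta m^2).$$
Along a branch of simple solutions we have
\begin{equation}\label{eq:der}
\frac{\partial}{\partial h}\log E(\alpha m)=m,\qquad \frac{\partial}{\partial\beta}\log E(\alpha m)=\frac{m^2}2.
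\end{equation}
For a simple solution we put $T_n(m)=E(\alpha m)^n/\sqrt{1-\beta(1-m^2)}$. The branch of the root is determined in each case by a contour of integration.

\begin{theorem}\label{th:F}
Outside the set $\{\beta=\cosh h=0\}$, the function $F$ is finite, continuous, and equal to the height of a solution of~\eqref{eq:mf}. Fix either $\beta\ne0$, or $h$ with $\cosh h\neq0$, and let the other variable range over $\C$. Then
$$\frac1n\log|Z_n|\longrightarrow F\quad\text{almost everywhere and in }L^1_{\rm loc},$$
and $\frac1n\sum_{Z_n(\lambda)=0}\delta_\lambda$ converges vaguely to $\frac1{2\pi}\Delta F$.

The support of this measure is a graph. Leaves occur only where~\eqref{eq:mf} has a non-simple solution. If $F=G(m_1)$ and $F=G(m_2)$ on the two sides of an arc, then the density with respect to arc length is $\frac1{2\pi}|m_1-m_2|$ for fixed $\beta$, and $\frac1{4\pi}|m_1^2-m_2^2|$ for fixed $h$.
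\end{theorem}

\subsection{Empirical distribution of zeroes}
For $\sigma^2=0$ all zeroes of~\eqref{eq:H} equal $1$. The next theorem covers all other values. We use the variables $\sigma^2=4\beta$ and $z=-\eee^{2h}$.

\begin{theorem}\label{th:zeroes}
For every $\sigma^2\in\C\setminus\{0\}$, the empirical distribution of zeroes of $H_n(z;\sigma^2/n)$ converges weakly to a probability measure $\fN_{\sigma^2}$ with compact support $K\subset\C\setminus\{0\}$.
\begin{itemize}
\item[(a)] We have $\int\log|z-y|\,\fN_{\sigma^2}(\dd y)=F(\beta,h)+\Re(h-\beta/2)$ and
$$\int y^k\,\fN_{\sigma^2}(\dd y)=\frac{\eee^{-k\sigma^2/2}}k\sum_{j=0}^{k-1}\binom k{j+1}\frac{(-k\sigma^2)^j}{j!},\qquad k\ge1.$$
\item[(b)] The set $K$ is a connected finite graph. Its only possible leaves are
$$z_\pm=-\bigl(\sqrt\beta\pm\sqrt{\beta-1}\bigr)^2\eee^{\mp2\sqrt\beta\sqrt{\beta-1}}.$$
\item[(c)] Every neighborhood of $K$ contains all zeroes for large $n$. Locally uniformly in $z\notin K\cup\{0\}$ we have $Z_n=T_n(m)(1+O(1/n))$, where $m=2\partial_hF$ (Wirtinger derivative) is a simple solution of~\eqref{eq:mf}.
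\end{itemize}
\end{theorem}

For $\Re\sigma^2\le4$ the support can be identified. Using the principal logarithm, put
$$J(m)=\frac12\log\frac{m+1}{m-1}-\beta m,\qquad m\in\C\setminus[-1,1],$$
and consider the curved strip
$$\Sigma=\{\artanh t-\beta t+\ii\eta:\ -1<t<1,\ -\tfrac\pi2<\eta<\tfrac\pi2\}.$$

\begin{theorem}\label{th:arc}
Let $\Re\sigma^2\le4$ and $\sigma^2\notin\{0,4\}$. For $w\in\Sigma$, the equation $J(m)=w$ has exactly two solutions $m_1,m_2$, counted with multiplicity. The set $\{w\in\Sigma:G(m_1)=G(m_2)\}$ contains exactly one arc joining the points $\pm J(\sqrt{1-1/\beta})$, and $K$ is its image under $w\mapsto\eee^{2w}$. In particular, $K$ is a single analytic arc from $z_-$ to $z_+$.
\end{theorem}

\subsection{Fisher zeroes}
Let $h=0$. By conjugation symmetry it suffices to consider $R\geq0$. For $b>1$ let $t(b)$ be the positive solution of $t=\tanh(bt)$. For $k=0,1,\ldots$ put
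\begin{align*}
C_k&=\{\beta:\ b>1,\ R\,t(b)=\pi k\},\\
D_k&=\{\beta:\ b>1,\ \pi k<R\,t(b)<\pi(k+1)\},\\
\Pi_k&=\{u:\ \Re u>0,\ \pi k<\Im u<\pi(k+1)\}.
\end{align*}
With $u=\beta m$, the nonzero solutions of~\eqref{eq:mf} correspond to the solutions of $u\coth u=\beta$. We shall see that for $k\geq1$ the equation $\sinh2u=2u$ has exactly one root $u_k\in\Pi_k$. Put $\beta_k=\cosh^2u_k$ and $\beta_0=1$. Numerically, $\beta_1\approx1.895+3.719\ii$.

\begin{theorem}\label{th:fisher}
The limit distribution of the Fisher zeroes has support $\bigcup_{k\ge0}(\Gamma_k\cup\overline{\Gamma_k})$, where the bar denotes conjugation. Here $\Gamma_k\subset D_k\cup\{\beta_k\}$ is an analytic arc from $\beta_k$ to infinity. It has mass $1/2$, and along it $R\to\infty$ with
\begin{equation}\label{eq:asym}
b=1+\frac{\pi^2\bigl(k^2+(k+1)^2\bigr)}{6R^2}+O(R^{-4}).
\end{equation}
A compact set disjoint from the support contains no zeroes for large $n$, and $\frac1n\log|Z_n|\to F$ uniformly on it. The arcs are determined as follows.
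\begin{itemize}
\item[(a)] For $\beta\in D_0$, the equation $u\coth u=\beta$ has exactly one solution $u\in\Pi_0$, and $F=\max\{\log2,G(\tanh u)\}$. The two terms are equal precisely on $\Gamma_0\setminus\{1\}$.
\item[(b)] We have $\Gamma_0\cup\overline{\Gamma_0}=\{b_0(R)+\ii R:R\in\R\}$ for a continuous even function $b_0$ with $b_0(0)=1$ and $1<b_0(R)<2$ for $R\ne0$. Moreover,
$$\lim_{n\to\infty}\tfrac1n\log|Z_n(\beta,0)|=\log2\ \text{ if }b\le b_0(R),\qquad F(\beta,0)>\log2\ \text{ if }b>b_0(R).$$
\item[(c)] For $\beta\in D_k$ with $k\ge1$, there are exactly two solutions in $\Pi_k$, counted with multiplicity. Their heights agree on $\Gamma_k$, and $\Gamma_k$ is the only arc in $D_k$ from $\beta_k$ to $1+\ii\infty$ with this property. On either side of $\Gamma_k$, $F$ is the height of the continuation of the solution $m=t(b)$ from the adjacent curve $C_k$ or $C_{k+1}$.
\end{itemize}
\end{theorem}

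Parts (a) and (b) give the curve conjectured in~\cite{SZ}, with $\epsilon_0=b_0-1$. By~\eqref{eq:asym}, its exact rate of decay is $\epsilon_0(R)\sim\pi^2/(6R^2)$. Beyond this curve, the Lee--Yang zeroes block the continuation from $\Re h=+\infty$ to $\Re h=-\infty$.

\begin{corollary}\label{cor}
If $b>b_0(R)$, then the support of $\fN_{4\beta}$ separates $0$ from $\infty$.
\end{corollary}

\begin{remark}
For non-real $\sigma^2$ with $\Re\sigma^2>4$, the measure is determined by~\eqref{eq:F}, but we do not determine the number of cycles in $K$. In particular, it remains open whether $K$ is still an arc in the thin region $1<b<b_0(R)$.
\end{remark}

\section{Proofs of Theorems~\ref{th:F} and~\ref{th:zeroes}}
\subsection{A deformation lemma}
Near a saddle point of height $c$, a harmonic function has the form $c-\Re\omega^d$ in a holomorphic coordinate $\omega$, with $d\geq2$. The $d$ sectors where $\Re\omega^d>0$ are its \emph{valleys}. We need a version of the deformation lemma of minimax theory; compare~\cite{Rab}.

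\begin{lemma}\label{lem:def}
Let $X\subset\C$, let $\Phi:X\to[-\infty,\infty)$ be continuous, and put $Y=\{|\Phi-c|\le\delta\}$, where $c\in\R$ and $\delta>0$. Assume the following.
\begin{itemize}
\item[(i)] $\Phi$ is harmonic near $Y$ and has finitely many saddle points in $Y$, all of height $c$ and interior to $X$.
\item[(ii)] Near $\overline Y$ there is a bounded smooth vector field $V$ whose forward trajectories do not leave $X$. On $Y$ we have $\partial_V\Phi\le0$, and $\partial_V\Phi$ is bounded away from $0$ outside every neighborhood of the saddle points.
\end{itemize}
Then there is $\eps>0$ with the following property. Every compact curve in $\{\Phi<c+\eps\}$ which is closed, or has its ends in $\{\Phi<c-\delta\}$, is homotopic in $X$ (with fixed ends) to a curve on which $\Phi<c$, except for finitely many passages through saddle points from one valley to another.
\end{lemma}
\begin{proof}
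Choose disjoint discs $\{|\omega|\le2\rho\}$ in $X$ around the saddle points. Outside the smaller discs $\{|\omega|\le\rho\}$ we have $\partial_V\Phi\le-\eta<0$ on $Y$. Multiply $V$ by a cut-off function of $\Phi$ which is $1$ for $|\Phi-c|\le\delta/2$ and $0$ for $|\Phi-c|\ge\delta$. Let the curve flow for time $1$.

A trajectory that starts below $c+\eps$ and ends at height at least $c-\eps$ spends time at most $2\eps/\eta$ outside the smaller discs. For small $\eps$ it therefore visits one of them. Since $V$ is bounded, it ends in the corresponding larger disc.

Hence each maximal piece of the new curve on which $\Phi>c-\eps$ lies in one disc. Only finitely many pieces reach the height $c$. Replace such a piece by two radii if its ends lie in different valleys, and by an arc inside a valley otherwise. A closed curve contained in one disc is contracted to a point of a valley.
\end{proof}

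\subsection{Saddle point analysis}
Expanding the power and integrating term by term gives, for all complex $\alpha$ and $h$,
\begin{equation}\label{eq:HS}
Z_n(\beta,h)=\sqrt{\frac n{2\pi}}\int_\gamma E(s)^n\,\dd s
\end{equation}
with $\gamma=\R$, and hence with any admissible $\gamma$. Therefore $\limsup\frac1n\log|Z_n|\le F$. As an infimum of continuous functions, $F$ is upper semicontinuous in $p=(\alpha,h)$.

Call an admissible curve \emph{critical} if $|E|$ attains its maximum on it only at finitely many saddle points, and the curve passes through each of these once, from one valley to another.

\begin{lemma}\label{lem:laplace}
Suppose that for $p=p_1$ there is a critical curve whose saddle points $\alpha m_1,\ldots,\alpha m_r$ are simple, and continue the $m_j$ analytically. Then, uniformly for $p$ near $p_1$,
\begin{equation}\label{eq:local}
Z_n=\sum_{j=1}^rT_n(m_j)\bigl(1+O(1/n)\bigr),\qquad F=\max_{j}G(m_j).
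\end{equation}
If $h=0$ at $p_1$, all $m_j$ belong to $\{0,m,-m\}$, and $m\neq0$ occurs, then $-m$ occurs as well, and $T_n(-m)=T_n(m)$ for $h=0$.
\end{lemma}
\begin{proof}
For $p$ near $p_1$, deform the curve locally so that it passes through the displaced saddle points along the directions of steepest descent. This shows $F\le\max_jG(m_j)$. The saddle-point method gives the expansion, since $(\log E)''(\alpha m)=\beta(1-m^2)-1$.

By~\eqref{eq:der}, the heights are distinct for a dense set of $p$. For such $p$ we get $F\ge\lim\frac1n\log|Z_n|=\max_jG(m_j)$. Upper semicontinuity extends this lower bound on $F$ to all nearby $p$.

For the last claim, take a small $h$ in the direction of $\bar m$. Then the term of $m$ dominates. Since $Z_n$ is even in $h$, the same term must dominate at $-h$, and only the branch through $-m$ can supply it.
\end{proof}

\begin{proposition}\label{prop:exist}
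Let $p_0=(\alpha_0,h_0)$ with $\alpha_0\ne0$ or $\cosh h_0\ne0$. Near $p_0$, the function $F$ is finite and continuous, and there is a critical curve of maximal height $F$ whose saddle points lie in a fixed disc $B$.
\end{proposition}
\begin{proof}
Let $B=\{|s|\le L\}$. Let $F_L(p)$ be the infimum of $\max\log|E|$ over curves in $B$ from $-L$ to $L$. The function $\eee^{F_L}$ is continuous, since $E$ is uniformly continuous on compact sets.

At $p_0$, the zeroes of $E$, if any, form an arithmetic progression. Hence some vertical line has positive distance from them, and $|E|$ is bounded below on that line. Thus $F_L(p_0)$ stays between two constants for all large $L$.

There are also arbitrarily large $L$ for which the circle $\partial B$ keeps a fixed distance from the zeroes. On such circles $\tanh(h_0+\alpha_0s)$ is uniformly bounded, and
$$\log|E(L\eee^{\ii\theta})|=-\tfrac12L^2\cos2\theta+O(L),\qquad\partial_\theta\log|E(L\eee^{\ii\theta})|=L^2\sin2\theta+O(L).$$
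So we can fix $L$ such that, for all $p$ near $p_0$:
\begin{itemize}
\item the angular derivative is nonzero at all points of $\partial B$ where $\bigl|\log|E|-F_L\bigr|\le1$;
\item $\log|E|<F_L-1$ on $\R\setminus(-L,L)$, and in particular $F\le F_L$.
\end{itemize}
Apply Lemma~\ref{lem:def} with $X=B$, $\Phi=\log|E|$, $c=F_L$ and small $\delta$. For $V$ take $\pm\partial_\theta$ near $\partial B$ and $-\nabla\Phi$ elsewhere, glued by a partition of unity.

From the resulting curve remove loops, so that each saddle point is visited at most once. Then remove passages that return to the same valley. By the definition of $F_L$, at least one passage remains. Adding the two real half-lines gives a critical curve of maximal height $F_L$.

For a dense set of $p$, all saddle points in $B$ are simple, and then $F=F_L$ by Lemma~\ref{lem:laplace}. Since $F$ is upper semicontinuous, $F_L$ is continuous and $F\le F_L$, equality holds for all $p$ near $p_0$.
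\end{proof}

\subsection{Proof of Theorem~\ref{th:F}}
The first assertion follows from Proposition~\ref{prop:exist}. Now fix one of the two variables and work locally in the other. Near $\beta=0$ there is only one saddle point in $B$, and it is simple, so Lemma~\ref{lem:laplace} settles this case.

A non-simple solution requires
$$\beta=\frac1{1-m^2},\qquad\eee^{2h}=\frac{1+m}{1-m}\eee^{-2m/(1-m^2)},$$
so it occurs only at isolated points. The finitely many saddle points in $B$ are given by Puiseux series.

By~\eqref{eq:der}, two distinct branches have different heights outside finitely many analytic arcs. The only exception is the case where $h$ is fixed and $m_2\equiv-m_1$. This forces $2h\in\pi\ii\Z$. Since $\cosh h\neq0$, we may then assume $h=0$ by periodicity, and the last claim of Lemma~\ref{lem:laplace} applies.

Off these arcs, \eqref{eq:local} therefore consists of one term or of two terms with the same leading part. This gives $\frac1n\log|Z_n|\to F$ almost everywhere.

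The functions $\frac1n\log|Z_n|$ are subharmonic and locally uniformly bounded above. Such a sequence either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$~\cite[Theorem~4.1.9]{Hor}. Applying this to every subsequence gives convergence in $L^1_{\rm loc}$. Taking Laplacians gives the convergence of zeroes.

In each piece cut out by the arcs, the continuous function $F$ is the height of a single branch. Hence $\Delta F$ is carried by the arcs across which this height changes. Its density is the jump of the normal derivative, which~\eqref{eq:der} computes. There are no atoms, since $F$ is finite.

Finally, suppose that all solutions are simple at a leaf. In a slit disc around the leaf, $F$ is harmonic, so it equals the height of one branch. By continuity $F$ is then harmonic in the whole disc, a contradiction. \qed

\medskip
We record a consequence. Consider a point outside the support at which all solutions are simple. There the maximum in~\eqref{eq:local} is differentiable. By~\eqref{eq:der}, all $m_j$ coincide if $\beta$ is fixed, and all $m_j^2$ coincide if $h$ is fixed. Hence, near that point,
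\begin{equation}\label{eq:free}
Z_n=\kappa\,T_n(m)\bigl(1+O(1/n)\bigr),\qquad\kappa\in\{1,2\},
\end{equation}
with $\kappa=1$ if $\beta$ is fixed.

\subsection{Proof of Theorem~\ref{th:zeroes}}
\textit{Tightness.} With $\zeta=\eee^{-2h}$ we have
$$\eee^{-h-\beta/2}E(s)=(1+\zeta\eee^{-2\alpha s})\,\eee^{-(s-\alpha)^2/2}.$$
For $\zeta=0$ the line $\alpha+\R$, joined to $\R$ far away, is a critical curve with one simple saddle point. The proof of Lemma~\ref{lem:laplace} applies with $\zeta$ as the parameter. It shows that for large $n$ there are no zeroes in a fixed neighborhood of $z=\infty$, and that $m\to1$ as $z\to\infty$. The identity $z^nH_n(1/z;\cdot)=(-1)^nH_n(z;\cdot)$ gives the same conclusion near $z=0$.

Theorem~\ref{th:F} and~\eqref{eq:Z} now give the weak convergence and the formula for the potential. They also show that $K$ is a finite graph. Equation~\eqref{eq:mf} reads
\begin{equation}\label{eq:zm}
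z=\frac{m+1}{m-1}\,\eee^{-2\beta m},
\end{equation}
and the non-simple solutions $m=\pm\sqrt{1-1/\beta}$ give $z=z_\pm$.

\medskip\noindent
\textit{Asymptotics off $K$.} Away from $z_\pm$, part~(c) is~\eqref{eq:free}. The function $m=2\partial_hF$ is holomorphic outside $K\cup\{0\}$, so it solves~\eqref{eq:mf} on this whole set. Differentiating gives $(1-\beta(1-m^2))\,m'=1-m^2\neq0$, so $m$ is simple. If $z_\pm\notin K$, the estimate for $Z_n/T_n(m)$ extends from a small circle around $z_\pm$ to its interior by the maximum principle.

\medskip\noindent
\textit{Moments.} Differentiating the potential gives
\begin{equation}\label{eq:cauchy}
\int\frac{\fN_{\sigma^2}(\dd y)}{z-y}=\frac{1+m}{2z}.
\end{equation}
Thus, near infinity, the $k$-th moment is the coefficient of $z^{-k}$ in $\psi=(m-1)/2$. By~\eqref{eq:zm} we have $\psi=z^{-1}(1+\psi)\eee^{-\sigma^2(\psi+1/2)}$. Lagrange inversion yields the stated formula.

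\medskip\noindent
\textit{Connectedness.} Let $\gamma$ be a Jordan curve avoiding $K\cup\{0\}$. By~\eqref{eq:cauchy} and~\eqref{eq:zm}, the mass inside $\gamma$ is
$$\frac1{2\pi\ii}\oint_\gamma\frac{1+m}{2z}\,\dd z=\frac1{2\pi\ii}\oint_{m(\gamma)}\left(\frac1{1-m}-\beta(1+m)\right)\dd m\in\Z.$$
So the mass is $0$ or $1$. No such curve can separate $K$, and hence $K$ is connected. \qed

\section{Proofs of Theorems~\ref{th:arc} and~\ref{th:fisher}}
\subsection{Real saddle points}
For $k=1$, the contour in part~(b) of the next lemma is the one used in~\cite[Theorem~1.2]{SZ}.

\begin{lemma}\label{lem:real}
Let $\beta\ne0$ and $t\in(-1,1)$.
\begin{itemize}
\item[(a)] Suppose $b\le1$, $(\beta,t)\ne(1,0)$ and $h\in\artanh t-\beta t+\pi\ii\Z$. Then, near $(\beta,h)$, $F$ is the height of the branch through $m=t$.
\item[(b)] Near each point of $C_k$, $F(\cdot,0)$ is the height of the branch through $m=t(b)$. On $C_k$ this height exceeds $\log2$.
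\end{itemize}
\end{lemma}
\begin{proof}
(a) The solution $m=t$ is simple. For $\tau\in\C$ and $x=\Re\tau$ we have
$$\left|\frac{E(\alpha t+\tau/\alpha)}{E(\alpha t)}\right|\le(\cosh x+t\sinh x)\,\eee^{-tx-\Re(\tau^2/2\beta)}\le\eee^{x^2/2-\Re(\tau^2/2\beta)}.$$
The second inequality is Hoeffding's bound, and it is strict for $x\ne0$.

There is a direction $\tau$ with $\Re(\tau^2/\beta)>0$ and $\Re(\tau^2/\beta)\ge x^2$. Indeed, take $\tau=\beta$ if $0<b\le1$, take $\tau=\ii$ if $b<0$, and take $\tau=\eps+\ii R$ with small $\eps>0$ if $b=0$. The corresponding line through $\alpha t$, joined to $\R$ far away, is a critical curve. Now apply Lemma~\ref{lem:laplace}.

(b) For real $\tau$ we have $|E(\alpha\tau)|\le2\cosh(b\tau)\eee^{-b\tau^2/2}$. The right-hand side is maximal exactly at $\tau=\pm t(b)$, where it exceeds $2$. For $\beta\in C_k$, equality holds at these two points, and they solve~\eqref{eq:mf}. They are simple because $b(1-t(b)^2)<1$. So Lemma~\ref{lem:laplace} applies again.
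\end{proof}

\subsection{Reduction to two saddle points}
For $t\in[-1,1]$ put
$$g(t)=\log2-\tfrac{1+t}2\log(1+t)-\tfrac{1-t}2\log(1-t)+\tfrac b2t^2+at.$$
We consider two cases.
\begin{itemize}
\item[(A)] $b\le1$ and $\beta\neq0$. The only critical point of $g$ is its maximizer $t_*$.
\item[(B)] $b>1$, $h=0$ and $F>\log2$. The critical points of $g$ are $0$ and the maximizers $\pm t_*$, where $t_*=t(b)$.
\end{itemize}
If $w\in h+\pi\ii(\Z+\frac12)$, every solution of $J(m)=w$ solves~\eqref{eq:mf}. It is simple if and only if $J'(m)\ne0$.

\begin{proposition}\label{prop:rice}
In case (A) or (B), let $w\in h+\pi\ii(\Z+\frac12)$ satisfy $|\Im(w+\beta t_*)|<\pi/2$. Assume that $\frac1n\log|Z_n|\to F$ at the given $(\beta,h)$. Assume also that $J(m)=w$ has finitely many solutions, all simple and of distinct heights. Then $F$ is the height of one of them.
\end{proposition}
\begin{proof}
\textit{The integrand.} Let $t_j=-1+2j/n$ and
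$$r_n(m)=n!\left(\frac2n\right)^n\frac{\eee^{n(\beta m^2/2+wm)}}{(m-t_0)\cdots(m-t_n)}.$$
The residue at $t_j$ is the $j$-th term of the sum~\eqref{eq:Z}, times a unimodular factor that does not depend on $j$. This term has modulus at most $\eee^{ng(t_j)}$. In particular, $F\le g(t_*)$. Put
$$\Phi(m)=\log2-1-\frac12\int_{-1}^1\log|m-t|\,\dd t+\Re\left(\frac{\beta m^2}2+wm\right).$$
This function is continuous on $\C$ and equals $g$ on $[-1,1]$. Off this segment it is locally $\Re\phi$, where $\phi'=w-J$. At a solution of $J(m)=w$, evaluating the integral gives $\Phi(m)=G(m)$.

By the formulas of Stirling and Euler--Maclaurin,
$$r_n=\sqrt n\,\bigl(A+O(1/n)\bigr)\eee^{n\phi}$$
locally uniformly off $[-1,1]$, with $A$ holomorphic and nonzero. Also, $|r_n|\le n^{C}\eee^{n\Phi}$ for bounded $m$ at distance at least $1/(2n)$ from the $t_j$. To see this, compare $\sum_j\log|m-t_j|$ with the integral, using monotonicity on either side of $\Re m$.

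The horizontal derivative of $\Phi$ is
$$\Re(w+\beta m)-\tfrac12\log\left|\frac{m+1}{m-1}\right|.$$
It is continuous across $(-1,1)$, where it equals $g'$, and it tends to $\mp\infty$ as $m\to\pm1$. The vertical derivative at $t\pm\ii0$ is $-\Im(w+\beta t)\mp\pi/2$. By our choice of $w$, the point $t_*$ is therefore a strict local maximum of $\Phi$ in $\C$.

\medskip\noindent
\textit{The cycles.} Choose $c_0<F$, with $c_0>\log2$ in case~(B). Let $I=\{t\in[-1,1]:g(t)\ge c_0\}$, and let $I_*$ be its component containing $t_*$. Then $I=I_*$ in case~(A), and $I=I_*\cup(-I_*)$ in case~(B).

Consider cycles in $X=\C\setminus I$ that wind once around $I_*$ and, in case~(B), zero times around $-I_*$. Let $\Psi$ be the infimum of $\max_\gamma\Phi$ over these cycles. A curve running close to $I_*$ shows that $\Psi<g(t_*)$.

After a small perturbation, such a cycle $\gamma$ crosses $[-1,1]$ vertically at finitely many interior points, near which $\Phi<c_0$. For each $n$, shift these crossings by $O(1/n)$ to midpoints between the $t_j$. The residue theorem, and symmetry in case~(B), give
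\begin{equation}\label{eq:rice}
|Z_n|=\frac\kappa{2\pi}\left|\oint_\gamma r_n(m)\,\dd m\right|+O(n\eee^{nc_0}),
\end{equation}
where $\kappa=1$ in case~(A) and $\kappa=2$ in case~(B). Hence $c_0<F\le\Psi<g(t_*)$.

\medskip\noindent
\textit{The deformation.} Apply Lemma~\ref{lem:def} with $c=\Psi$ and small $\delta$. The set $\overline Y$ meets $[-1,1]$ only at points of $I$ that are not critical for $g$. Near these points let $V$ be the horizontal unit vector pointing away from the nearest maximizer of $g$. This field decreases $\Phi$ at a rate bounded away from zero, and its trajectories never enter $I$. Elsewhere take $-\nabla\Phi/(1+|\nabla\Phi|)$, noting that $|\nabla\Phi|\to\infty$ at infinity. Glue by a partition of unity.

We obtain a cycle on which $\Phi<\Psi$, except for passages through a saddle point of height $\Psi$. By assumption there is at most one such point, and it is simple. Two passages in opposite directions can be cancelled by reconnecting the cycle inside the valleys. This does not change the winding numbers around $I$.

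By the definition of $\Psi$, at least one passage survives, and all surviving passages have the same direction. The saddle-point method applied to~\eqref{eq:rice} now gives $\frac1n\log|Z_n|\to\Psi$. Thus $F=\Psi$ is the height of this saddle point.
\end{proof}

\subsection{Proof of Theorem~\ref{th:arc}}
Since $\artanh t-bt$ increases from $-\infty$ to $\infty$, the set $\Sigma$ is a simply connected strip of vertical width $\pi$. The map $w\mapsto z=\eee^{2w}$ is injective on it. For $w\in\Sigma$ and $h=w-\pi\ii/2$, the parameter $t$ in the definition of $\Sigma$ equals $t_*$. So $|\Im(w+\beta t_*)|<\pi/2$.

The points of $\partial\Sigma$ correspond to the fields in Lemma~\ref{lem:real}(a), near which $F$ is harmonic. Hence $K$ is the image of a compact connected graph $K'\subset\Sigma$.

We have $J(t\pm\ii0)=\artanh t-\beta t\mp\pi\ii/2$, and $\Re J\to\pm\infty$ at $\pm1$. So the image of a tight counterclockwise contour around $[-1,1]$ winds $-1$ times around $w\in\Sigma$. The image of a large circle winds once. Thus $J(m)=w$ has two solutions, and they depend continuously on $w$.

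By Proposition~\ref{prop:rice}, $F\in\{G(m_1),G(m_2)\}$ for almost all $w$, and by continuity for all $w$. Therefore $K'$ lies in the zero set of $|G(m_1)-G(m_2)|$. This function is continuous and subharmonic on $\Sigma$. By~\eqref{eq:der} it does not vanish on any open set. By the maximum principle, its zero set contains no Jordan curve.

So $K'$ is a finite tree and has at least two leaves. As in the proof of Theorem~\ref{th:F}, a leaf must be one of the critical values $\pm J(\sqrt{1-1/\beta})$. Hence $K'$ is a simple arc joining them. It is the only such arc in the zero set, because that set has no cycles. It is analytic between its ends, because $m_1\ne m_2$ there. \qed

\subsection{Proof of Theorem~\ref{th:fisher}}
Throughout, $h=0$, $u=x+\ii y$ and $m=\tanh u$. We use
\begin{equation}\label{eq:ucoth}
u\coth u=\frac{x\sinh2x+y\sin2y+\ii\,(y\sinh2x-x\sin2y)}{\cosh2x-\cos2y}.
\end{equation}
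The imaginary part has the sign of $xy$.

\medskip\noindent
\textit{Step 1: Two lower bounds.} If an admissible curve $\gamma$ avoids $0$, then $\gamma$ and $-\gamma$ together form a closed curve of odd winding number around $0$. Since $E$ is even, the maximum principle gives $F\ge\log|E(0)|=\log2$.

For $b>0$, every admissible curve meets the line $\Re(\alpha s)=b$, on which $\Re s^2\le b$. Hence
\begin{equation}\label{eq:lower}
F\ge\log(2\sinh b)-b/2.
\end{equation}
This exceeds $\log2$ for $b\ge2$.

By Lemma~\ref{lem:real}(a) with $t=0$, we have $F=\log2$ near every $\beta\ne1$ with $b\le1$; near $\beta=0$ this follows directly from Lemma~\ref{lem:laplace}. By Lemma~\ref{lem:real}(b), the support avoids the curves $C_k$.

\medskip\noindent
\textit{Step 2: Non-simple solutions.} These occur for $m=0$, $\beta=1$, and for $u\ne0$ with $\sinh2u=2u$, in which case $\beta=\cosh^2u$. The latter equation has no nonzero roots on the axes or on the lines $y=\pi k$.

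In $\Pi_k$, writing $2u=X+\ii Y$, it reads $\sinh X\cos Y=X$ and $\cosh X\sin Y=Y$. Equivalently, $Y=2\pi k+\theta$ with $\theta=\arccos(X/\sinh X)$, and
$$\cosh X\sin\theta-\theta=2\pi k.$$
The left-hand side has derivative $\sinh X\sin\theta+(X\coth X-1)\theta'>0$ and increases from $0$ to $\infty$. So there is one root for each $k\ge1$ and none for $k=0$. Thus all solutions are simple unless $\beta$ or $\bar\beta$ is one of the $\beta_k$.

\medskip\noindent
\textit{Step 3: Counting solutions.} The function $u\coth u$ maps the boundary of $\Pi_k$, including infinity, into $C_k\cup C_{k+1}\cup\R\cup\{\infty\}$. This set is disjoint from $D_k$. So the number of solutions in $\Pi_k$ is constant for $\beta\in D_k$, and they depend continuously on $\beta$.

We compute this number as $R\to\infty$ in $D_k$, where $b-1=O(R^{-2})$. The solutions must approach the poles $\pi\ii j$ with $j\in\{k,k+1\}$ and $j\ge1$. Near each pole there is exactly one solution. It has the form $u=\pi\ii j+\artanh m_j$, where $(\beta-1)m_j=\pi\ii j+O(m_j^3)$. With $\tau_j=\pi j/R$ this gives
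$$m_j=\tau_j+O(R^{-3}),\qquad\partial_bm_j=\frac{m_j}{(1-m_j^2)^{-1}-\beta}\sim\frac{\ii\tau_j}R.$$
On $C_j$ we have $m_j=\tau_j$. So $\Im m_k>0$ to the right of $C_k$, and $\Im m_{k+1}<0$ to the left of $C_{k+1}$. Hence these solutions do lie in $\Pi_k$. The number is thus $1$ for $k=0$ and $2$ for $k\ge1$.

On $C_j$ we have $b-1=\tau_j^2/3+O(R^{-4})$ and $G(m_j)=\log2+\tau_j^4/12+O(R^{-6})$. Integrating $\partial_bG=\frac12\Re m^2$ gives
\begin{equation}\label{eq:Gj}
G(m_j)=\log2+\frac{\tau_j^2}2(b-1)-\frac{\tau_j^4}{12}+O(R^{-6}).
\end{equation}
This also holds for $j=0$ with $m_0=0$.

For $\beta\in D_k$ take $w=-\pi\ii(k+\frac12)$ in Proposition~\ref{prop:rice}. By~\eqref{eq:ucoth}, the solutions of $J(m)=w$ correspond exactly to the solutions $u=\beta m\in\Pi_k$. Distinct ones have distinct $m^2$, so their heights differ almost everywhere. By continuity we conclude that, for every $\beta\in D_k$,
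\begin{equation}\label{eq:alt}
F=\log2\quad\text{or}\quad F=G(\tanh u)\ \text{ for a solution }u\in\Pi_k.
\end{equation}

\medskip\noindent
\textit{Step 4: A sign condition.} Let $\beta\in D_k$ and let $u\in\Pi_k$ be a solution. We claim that
\begin{equation}\label{eq:sign}
\Re m^2>0\quad\text{if }k=0\text{ or }G(m)=\log2.
\end{equation}
By~\eqref{eq:ucoth}, the inequality $b>1$ means
$$\sinh x\,(x\cosh x-\sinh x)>\sin y\,(\sin y-y\cos y).$$
The left-hand side is at most $\frac13\sinh^4x$, because $x\cosh x-\sinh x=\int_0^x\tau\sinh\tau\,\dd\tau$. The right-hand side is at least $\frac13\sin^4y$ if $y\le\pi$, by the analogous integral, and also if $\sin2y\le0$. In these cases
\begin{equation}\label{eq:sinh}
\sinh x>|\sin y|.
\end{equation}
Then $|1-m^2|=(\sinh^2x+\cos^2y)^{-1}<1$, so $\Re m^2>0$.

In the remaining case $k\ge1$ and $\sin2y>0$, so $R>\pi$ and $\Im m^2>0$. If $\Re m^2\le0$, then
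$$2G(m)-2\log2\ge-|m^2|+b\,|\Re m^2|+R\Im m^2>0.$$
This proves~\eqref{eq:sign}.

\medskip\noindent
\textit{Step 5: The arc $\Gamma_0$.} Fix $R>0$ and let $b$ increase. We claim that $F$ cannot return to $\log2$ after exceeding it. Indeed, a first point of return would lie in some $D_k$. Just to its left, by~\eqref{eq:alt}, $F$ would be the height of a solution whose height at that point is $\log2$. By~\eqref{eq:sign} and~\eqref{eq:der}, such heights are below $\log2$ to the left. This is a contradiction.

By Step~1, $\{b:F>\log2\}=(b_0(R),\infty)$ with $1<b_0(R)<2$. Since $F>\log2$ on $C_1$, we have $b_0(R)+\ii R\in D_0$. In $D_0$ the height of the unique solution has positive derivative in $b$. Together with~\eqref{eq:alt}, this proves~(a), and the implicit function theorem shows that $b_0$ is analytic for $R>0$.

Since $F>\log2$ on $C_0=(1,\infty)$, we have $b_0(R)\to1$ as $R\to0$. Formula~\eqref{eq:asym} for $k=0$ follows from~\eqref{eq:Gj}.

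\medskip\noindent
\textit{Step 6: The arcs $\Gamma_k$, $k\ge1$.} The domain $D_k$ lies to the right of $C_1$, so $F>\log2$ there. By~\eqref{eq:alt}, the part $\Gamma_k$ of the support in $D_k$ lies in the set where the two heights agree. As in the proof of Theorem~\ref{th:arc}, this set contains no Jordan curve. The only possible leaf is $\beta_k$, and $\Gamma_k$ does not accumulate at $C_k$ or $C_{k+1}$. It remains to examine the two ends of $D_k$.

Let $b\to\infty$. Then $F\to\infty$ by~\eqref{eq:lower}. Solutions with bounded $x$ approach the poles, and their heights tend to $\log2$. For large $x$ the function $u\coth u$ is injective, since its derivative tends to $1$. So only one solution can have height $F$, and $\Gamma_k$ does not reach this end.

Let $R\to\infty$. Then $G(m_{k+1})-G(m_k)$ is strictly increasing in $b$. Moreover, $F=G(m_k)$ near $C_k$ and $F=G(m_{k+1})$ near $C_{k+1}$. So $\Gamma_k$ meets each high horizontal line exactly once, and~\eqref{eq:Gj} gives~\eqref{eq:asym}.

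Adding the point at infinity turns $\Gamma_k$ into a nonempty finite graph without cycles and with at most two leaves. It is therefore a simple arc from $\beta_k$ to infinity. It is analytic, because the two values of $m^2$ differ away from $\beta_k$. This proves~(c). The claim on compact sets off the support follows from~\eqref{eq:free} and Step~2.

\medskip\noindent
\textit{Step 7: The masses.} Let $\Lambda(u)=\log\cosh u-\frac12u\tanh u$, with the branch holomorphic in $\Re u>0$ and real on $(0,\infty)$. Along $\Gamma_k$, consider the difference of the values of $\Lambda$ at the two solutions. For $k=0$ the second solution is $u=0$.

This difference is purely imaginary, and by~\eqref{eq:der} its derivative does not vanish. It tends to $0$ at $\beta_k$. For $k=0$ this holds because, by~\eqref{eq:ucoth}, $u=0$ is the only solution of $u\coth u=1$ in the closure of $\Pi_0$. At infinity it tends to $\pm\pi\ii$, since $\Lambda(u)\to\pi\ii j$ as $u\to\pi\ii j$. By Theorem~\ref{th:F}, the mass is its total variation divided by $2\pi$, which is $1/2$.

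\medskip\noindent
\textit{Step 8: The limit on $\Gamma_0$.} To finish~(b), we must exclude cancellation on $\Gamma_0$ itself. At $\beta=1$ all terms of~\eqref{eq:Z} are positive and the claim follows from Stirling's formula. Let $\beta\in\Gamma_0$ with $R>0$, and let $u\in\Pi_0$ be the solution.

Compare gradients in~\eqref{eq:local} and in~(a). Every $m_j^2$ lies on the segment $[0,m^2]$, and both ends occur. An interior point $\lambda m^2$ would give a second solution $\sqrt\lambda\,u\in\Pi_0$, so it does not occur. By Lemma~\ref{lem:laplace},
$$Z_n=T_n(0)+2T_n(m)+O(2^n/n).$$
With $\xi=\beta(1-m^2)$, the two main terms have moduli $2^n|1-\beta|^{-1/2}$ and $2^{n+1}|1-\xi|^{-1/2}$. It suffices to show that $|1-\xi|<4|1-\beta|$.

Put $v=u^2$. From the expansion $\beta=1+\sum_{j\ge1}2v/(v+\pi^2j^2)$ we get $|\dd\beta/\dd v|\le R/\Im v$ and $0<\arg(\beta-1)\le\arg v$. Since $\beta(1-\xi)=2v\,\dd\beta/\dd v$, it follows that
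$$|1-\xi|\le\frac{2R}{|\beta|\sin\arg v}.$$
If $y<x$, then $\sin\arg v\ge R/|\beta-1|$, and so $|1-\xi|\le2|\beta-1|$.

If $y\ge x$, then $\sin\arg v\ge\sqrt2\,x/|u|$, and so $|1-\xi|\le\sqrt2\,R|m|/x$. By~\eqref{eq:sinh},
$$|m|^2=\frac{\sinh^2x+\sin^2y}{\sinh^2x+\cos^2y}<2\min\{1,\sinh^2x\}\le8x^2.$$
Hence $|1-\xi|<4R\le4|\beta-1|$. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
For odd $n$ the point $z=1$ is a zero, so $1\in K$ by Theorem~\ref{th:zeroes}(c). Suppose that $-1\notin K$. Then $F(\beta,\cdot)$ is harmonic and even near $h=0$. So $m=0$ there and $F(\beta,0)=\log2$, contrary to Theorem~\ref{th:fisher}(b).

Since $K$ is a connected graph, it contains a path from $1$ to $-1$. It also contains the image of this path under $z\mapsto1/z$. Together they form a closed curve with odd winding number around $0$.
\end{proof}

\end{document}
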